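\documentclass[11pt]{amsart}
\usepackage{amssymb,tikz}
\numberwithin{equation}{section}
\makeatletter\let\c@figure\c@equation\makeatother
\renewcommand{\thefigure}{\theequation}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{existence}[equation]{Existence Theorem}
\newtheorem{sliding}[equation]{Sliding Lemma}
\newtheorem{cutting}[equation]{Cutting Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\jet}{\mathcal J^1(S^1)}
\newcommand{\bubble}{%
 \draw (0,2)--(2,2) (3,2)--(5,2);
 \draw (2,1.7)--(1,1.7) .. controls (1.9,1.7) and (1.6,.3) .. (3.6,.3)--(5,.3);
 \draw (3,1.7)--(4,1.7) .. controls (3.1,1.7) and (3.4,.3) .. (1.4,.3)--(0,.3);
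 \draw[thin] (2,1.6) rectangle (3,2.1);
 \node at (2.5,1.85) {\scriptsize $W$};}

\title{Generating function polynomials by counting crossings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D35, 58E05}
\keywords{Legendrian links, generating functions, rational tangles, flypes}

\begin{document}

\begin{abstract}
A short proof is given of Traynor's formulas for the generating function
polynomials of rational legendrian links in the $1$--jet space of the circle,
and hence of her theorem that swaps and flypes can change the legendrian type
of such a link. The zero sublevel set of a difference function is swept out
along the circle. Half of the crossings between the two fronts attach a cell,
and an elementary cutting lemma shows that no cells cancel. One induction
handles the standard links, their flypes, their connect sums, and a larger
family of arborescent links.
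\end{abstract}

\maketitle

\section{Introduction}

Let $S^1=\R/\Z$, and give $\jet=\{(q,y,z):q\in S^1,\ y,z\in\R\}$ the contact
structure $\ker(dz-y\,dq)$. A legendrian curve is determined by its
\emph{front}, its projection to the $(q,z)$--cylinder, since $y$ is the slope
of the front. All links below have two labeled components,
$L=\Lambda_1\amalg\Lambda_0$, and two links are \emph{equivalent} if they are
joined by a legendrian isotopy that respects the labels. Exchanging the labels
gives the \emph{swap} $\overline L$, and $L$ is \emph{ordered} if it is not
equivalent to $\overline L$. A link is \emph{minimal} if each component is
legendrian isotopic to the zero section.

In \cite{Tr1}, Traynor showed that the $1$--jets of two distinct constants form
an ordered link. In \cite{Tr2}, she went on to the minimal links
\begin{equation}\label{vector}
(2h_n,v_{n-1},\dots,2h_2,v_1,2h_1),\qquad
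h_1\ge0,\quad h_2,\dots,h_n,v_1,\dots,v_{n-1}\ge1,
\end{equation}
which are closures of legendrian versions of Conway's rational tangles
\cite{Co}. The entries count horizontal and vertical half twists; the fronts
are described in Section~\ref{s:words}. Swaps and flypes preserve the
topological type of these links. To detect changes in the legendrian type,
Traynor used the difference $\Delta$ of generating functions for the two
components. Her invariants $\Gamma^-$ and $\Gamma^+$ are the Poincar\'e
polynomials of the relative homology of $\Delta$ below and above the level~$0$.
Her main theorem calculates them \cite[Theorems 1.9 and 1.15, Remark 6.3]{Tr2}.

\begin{theorem}[See Theorem \ref{t:rational}]\label{i:rational}
Let $L$ be obtained from \eqref{vector} by $p_i$ horizontal flypes at the entry
$2h_i$, where $i<n$ and $0\le p_i\le 2h_i$, and by any vertical flypes. Put
$s_j=(-1)^{1+p_1+\dots+p_j}$. Then
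\[
\Gamma^-[L]=h_1+\sum_{i=2}^n h_i\lambda^{s_1v_1+\dots+s_{i-1}v_{i-1}},\qquad
\Gamma^+[L]=\begin{cases}\lambda\Gamma^-[L],&h_1\ge1,\\
1+\lambda+\lambda\Gamma^-[L],&h_1=0.\end{cases}
\]
\end{theorem}

The nonequivalence of swaps and flypes follows
\cite[Theorems 1.6 and 1.24]{Tr2}.

\begin{theorem}[See Theorem \ref{t:ordered}]\label{i:ordered}
The link \eqref{vector} is ordered if and only if $n\ge2$ or $h_1=0$.
\end{theorem}

\begin{theorem}[See Theorem \ref{t:count}]\label{i:count}
The topological type of \eqref{vector} contains at least $2^{n-1}$
nonequivalent minimal links in each of the following cases:
\begin{enumerate}
\item $n=2$;
\item $n=3$, and $h_1=0$ or $h_2\ne h_3$ or $v_2\ne2v_1$;
\item $n\ge4$, and the sums $\sum_{i\in S}h_i$, $S\subset\{2,\dots,n\}$, are
distinct.
\end{enumerate}
\end{theorem}

The hypothesis in (3) is slightly weaker than the one in \cite{Tr2}, which also
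involves $\max\{h_1,1\}$.

In this paper, these theorems and the formula for connect sums
\cite[Theorem 1.30]{Tr2} are deduced from a single count. It applies to all
\emph{word links} (Definition~\ref{d:word}), which are built from crossings by
juxtaposition and vertical twisting. A crossing of the front is \emph{mixed} if
it involves both components, and its \emph{degree} is the difference of the
Maslov potentials of its two branches.

\begin{theorem}[See Theorem \ref{t:main}]
If $L$ is the closure of an even word, with $\Lambda_1$ on top at the ends,
then
\[
\Gamma^-[L]=\frac12\sum_{\text{\rm mixed crossings }x}\lambda^{\deg x}.
\]
\end{theorem}

The proof in \cite{Tr2} filters by the values of $\Delta$. The link is first
moved so that the critical values of $\Delta$ are nested in a prescribed way.
Deformations of $\Delta$ then show that certain bands of levels are acyclic,
and an extension lemma and two further propositions assemble the bands. Connect
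sums need a new positioning, and swaps need a duality theorem.

Here the level stays at $0$, and the filtration is by the coordinate $q$. The
set $\{\Delta\le0\}$ changes only at mixed crossings, and half of these attach
a cell. The cells cannot cancel, because between two consecutive pieces of a
tangle there is only one fiberwise critical value near $0$, and so one side of
the level $0$ is free of critical values (Cutting Lemma~\ref{l:cut}). The
critical points of $\Delta$ itself are never located, and no differential is
calculated. Neither duality nor the uniqueness of generating functions is
used. The only substantial input from contact topology is the existence theorem
of Chaperon and Chekanov.

The invariants, the links and the three theorems above are Traynor's. Jordan
and Traynor \cite{JT} developed the analogous theory in $\R^3$. Ng and Traynor
\cite{NT} distinguished the same links by a second method, calculating the
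linearized Chekanov--Eliashberg algebra; this rests on the invariance of that
algebra and on a count of disks. Finer distinctions among flypes, which the
polynomials miss, appear in \cite{NT} and, for tangles, in \cite{Sc}.

Several ideas used below have earlier sources. Crossings of a front serve as
generators in Ng's form of the Chekanov--Eliashberg algebra \cite{Ng}. Chekanov
and Pushkar \cite{CP} study generating functions one fiber at a time. Fuchs and
Rutherford \cite{FR} use a fiberwise Morse complex, also proposed by Pushkar, to
identify generating function homology in $\R^3$ with linearized contact
homology. Cutting along the base is natural in Shende's description of this
homology by sheaves \cite{Sh}. The Sliding Lemma is a standard deformation
argument of Morse theory. What appears to be new is the Cutting Lemma and the
resulting count.

\section{Rational Tangles as Words}\label{s:words}

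A legendrian Reidemeister move of type 1 puts a \emph{bubble} on a strand. The
bubble has a \emph{middle edge}, which joins its two cusps, and two
\emph{legs}, which cross each other.

\begin{definition}\label{d:word}
A \emph{word} is a front made of two arcs that run from the left side to the
right side of a rectangle $J\times I$ without touching its top or bottom. The
rectangle is the \emph{box} of the word, $J$ is its \emph{base}, and the length
of $I$ is its \emph{height}. Words are formed recursively. The empty word is a
pair of horizontal segments, and any other word is a row of \emph{letters}. The
ends of $J$ and the values of $q$ where two letters of the row meet are the
\emph{junctions} of the word; near each of them the word follows the same two
horizontal lines. The letters are as follows; see Figure~\ref{f:letters}.
\begin{enumerate}
\item $X$ consists of two arcs without cusps that cross once, transversally.
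\item Let $W$ be an \emph{even} word, meaning that its upper left end is joined
to its upper right end. Take two horizontal segments, and put a bubble on the
lower one, with its middle edge just below the upper one. Replace a piece of
the middle edge and the piece of the upper segment above it by $W$. The result
is $V_-(W)$.
\item $V_+(W)$ is formed in the same way, with the bubble hanging from the
upper segment.
\end{enumerate}
In (2) and (3), the box of $W$ is drawn so thin that its height is less than
its vertical distance from the legs. This is achieved by scaling $W$ in the
$z$--direction and moving the middle edge toward the other segment.

A \emph{word link} is formed by placing an even word, its \emph{outer word},
over an arc $J\subset S^1$, joining the ends by two horizontal segments over
the complementary closed arc $J^*$, and labeling the two components. The
\emph{words of} the link are the outer word and all words nested in it.
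\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.8,thick,line join=round]
\draw (0,2) .. controls (1.2,2) and (1.3,.3) .. (2.5,.3);
\draw (0,.3) .. controls (1.2,.3) and (1.3,2) .. (2.5,2);
\begin{scope}[xshift=3.5cm]\bubble\end{scope}
\begin{scope}[xshift=9.5cm,yshift=2.3cm,yscale=-1]\bubble\end{scope}
\node at (1.25,-.4) {$X$};
\node at (6,-.4) {$V_-(W)$};
\node at (12,-.4) {$V_+(W)$};
\end{tikzpicture}
\caption{The three kinds of letters}\label{f:letters}
\end{figure}

A word is even exactly when its row contains an even number of letters $X$. The
two arcs of a word of $L$ lie on different components, and the two legs of a
bubble lie on the same component. Word links are minimal: once one component is
erased, the other is straightened by type 1 moves, innermost first.

The letter $X$ is a horizontal half twist, and $V_-$ and $V_+$ add a vertical
half twist below and above a tangle. Thus the link \eqref{vector} is the
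closure of $W_1$, with $\Lambda_1$ on top at the ends, where $W_n=X^{2h_n}$ and
$W_i=V_-^{v_i}(W_{i+1})X^{2h_i}$.

A \emph{horizontal flype} replaces $UX$ by $XU'$, where $U'$ is the reflection
of $U$ in a horizontal line. A \emph{vertical flype} replaces $V_-(U)$ by
$V_+(U'')$, where $U''$ is the reflection of $U$ in a vertical line. The first
reflection exchanges $V_+$ with $V_-$, and the second reverses every row. So
the link of Theorem~\ref{i:rational} is the closure of $W_1$, where now
\begin{equation}\label{flyped}
W_n=X^{2h_n},\qquad W_i=X^{r_i}\,V^{v_i}(W_{i+1})\,X^{2h_i-r_i},\qquad
r_i\in\{p_i,\,2h_i-p_i\},
\end{equation}
and $V^{v}$ stands for some composite of $v$ operations $V_\pm$. The
\emph{connect sum} $L\#L'$ of two such links is the closure of the two outer
words placed side by side.

A \emph{pair} over $q$ consists of points $(q,y_1,z_1)\in\Lambda_1$ and
$(q,y_0,z_0)\in\Lambda_0$. Its \emph{value} is $z_1-z_0$. Over a junction of a
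word, exactly one pair has both of its points in the box of that word. The
junction is \emph{positive} or \emph{negative} according to the value of this
pair.

\begin{lemma}\label{l:window}
Suppose a word of $L$ has base $J$ and height $c$. A pair over a point of $J$
has $|z_1-z_0|<c$ if both of its points lie in the box of the word, and
$|z_1-z_0|>c$ otherwise.
\end{lemma}

\begin{proof}
The first claim is clear, and the second is vacuous for the outer word. Proceed
inward, and let $V_\pm(W)$ be a letter of a word for which the lemma holds.
Consider a pair over the base of $W$ that is not contained in the box of $W$.
If it is not contained in the larger box, the inductive hypothesis applies.
Otherwise, as both legs lie on one component, one point is on a leg and the
other is in the box of $W$. The claim then holds because that box is thin.
\end{proof}

\section{Generating Function Background}

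A \emph{generating function} for $\Lambda\subset\jet$ is a smooth function
$F\colon S^1\times\R^N\to\R$ such that $0$ is a regular value of $\partial_eF$
and $(q,e)\mapsto(q,\partial_qF,F)$ maps $\{\partial_eF=0\}$ diffeomorphically
onto $\Lambda$. It will always be \emph{quadratic at infinity}: outside a
compact set, $F$ equals a nondegenerate quadratic form in $e$ that depends
smoothly on $q$. The \emph{index} of $F$ is the index of this form. In a smooth
family of generating functions, the forms vary smoothly and the compact set is
fixed.

\begin{existence}[Chaperon \cite{Cp}, Chekanov \cite{Ck}]\label{t:exist}
If $\Lambda_t$, $t\in[0,1]$, is a legendrian isotopy that starts at the zero
section, then there is a smooth family $F_t\colon S^1\times\R^N\to\R$ of
generating functions for the $\Lambda_t$.
\end{existence}

\begin{definition}[Traynor \cite{Tr2}]
Let $F_1,F_0$ be generating functions for the components of a minimal link.
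Their \emph{difference function} is
\[
\Delta(q,e_1,e_0)=F_1(q,e_1)-F_0(q,e_0).
\]
Put $\Delta^c=\{\Delta\le c\}$, and let $\pm\infty$ denote levels beyond all
critical values. Write $\HH_k=H_{k+\iota}(\,\cdot\,;\Z_2)$, where $\iota$ is
the index of the difference of the two quadratic forms. Then
\[
\Gamma^-=\sum_k\dim\HH_k(\Delta^0,\Delta^{-\infty})\,\lambda^k,\qquad
\Gamma^+=\sum_k\dim\HH_k(\Delta^\infty,\Delta^0)\,\lambda^k.
\]
\end{definition}

The critical points of $\Delta(q,\cdot)$ correspond to the pairs over $q$, and
at such a point
\begin{equation}\label{pairs}
\Delta=z_1-z_0,\qquad\partial_q\Delta=y_1-y_0.
\end{equation}

\begin{sliding}\label{l:slide}
Let $M$ be a point or a circle. Let $G\colon[a,b]\times M\times\R^N\to\R$ be
the sum of a smooth family of nondegenerate quadratic forms on $\R^N$ and a
smooth function with bounded first derivatives. Write $G_t=G(t,\cdot)$, and fix
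$c\in\R$. If $\partial_tG<0$ at every critical point of every $G_t$ with value
$c$, then $\{G\le c\}$ deformation retracts onto $\{G_b\le c\}$. If
$\partial_tG>0$ at every such point, it deformation retracts onto
$\{G_a\le c\}$. In particular, both conclusions hold if there are no such
points.
\end{sliding}

\begin{proof}
By reversing $t$, it suffices to treat the first case. For $K>0$, let
$Y=\partial_t-K\nabla G_t$, so that $YG=\partial_tG-K|\nabla G_t|^2$. Outside a
compact set, $|\partial_tG|\le C|e|^2$ and $|e|/C\le|\partial_eG|\le C|e|$ for
some $C$, so $YG<0$ there when $K$ is large. On the remaining compact part of
$\{G=c\}$, the gradient is nonzero wherever $\partial_tG\ge0$. Hence, for large
$K$, $YG<0$ on all of $\{G=c\}$, and the forward flow of $Y$ preserves
$\{G\le c\}$. The $e$--component of $Y$ grows at most linearly, so every
trajectory reaches $t=b$. Flowing until then gives the retraction.
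\end{proof}

The same estimates show that $G_t$ satisfies the Palais--Smale condition, so
ordinary Morse theory applies to it \cite{Pa}. An inclusion of sublevel sets is
a homotopy equivalence if no critical value is met. If exactly one critical
point is passed, and it is nondegenerate of index $k$, then the relative
homology is $\Z_2$ in degree $k$.

\begin{corollary}\label{c:basic}\leavevmode
\begin{enumerate}
\item $\HH_*(\Delta^\infty,\Delta^{-\infty})\cong H_*(S^1;\Z_2)$.
\item If $F_i(q,\cdot)$ has only one critical point, and it is nondegenerate,
then its Morse index is the index of $F_i$.
\item Equivalent minimal links have difference functions with the same
$\Gamma^\pm$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) and (2), deform $\Delta$ or $F_i(q,\cdot)$ linearly to its quadratic
part. The critical values stay bounded, so by Lemma~\ref{l:slide} the homology
between the levels $\pm\infty$ does not change. For the quadratic part, it is
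given by the Thom isomorphism for the bundle of negative eigenspaces.

For (3), join each component to the zero section and continue along the given
isotopy. Theorem~\ref{t:exist} yields difference functions $\Delta_t$ along the
isotopy. The components stay disjoint, so by \eqref{pairs}, $0$ is a regular
value of each $\Delta_t$. Apply Lemma~\ref{l:slide} with $M=S^1$ at the levels
$0$ and $\pm\infty$.
\end{proof}

\begin{remark}
The notation $\Gamma^\pm[L]$ for an arbitrary minimal link relies on the
uniqueness of generating functions up to stabilization and fiber preserving
diffeomorphism \cite{Vi,Th}. That theorem is not needed below. The polynomials
of a word link will be calculated for \emph{every} difference function, so
Corollary~\ref{c:basic}(3) already shows that equivalent word links have equal
polynomials.
\end{remark}

\section{Homological Tools}

From now on, $L$ is a word link and $\Delta$ is any difference function for it.
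The parts of $\Delta^c$ over an arc $J$ and over a point $q$ are written
$\Delta^c_J$ and $\Delta^c_q$. The Sliding Lemma will be applied with $t=q$ and
$M$ a point. If no pair over $q$ has value $c$, it shows that $\Delta^c_q$ is a
deformation retract of a neighborhood on either side. This justifies excision
and Mayer--Vietoris arguments along such fibers.

For an arc $J=[a,b]$ with no mixed crossing over its ends, put
\[
R_*(J)=\HH_*(\Delta^0_J,\Delta^0_a).
\]
By the Sliding Lemma,
\begin{equation}\label{empty}
R_*(J)=0\quad\text{if no mixed crossing lies over $J$.}
\end{equation}
If $a<m<b$ and no mixed crossing lies over $m$, then the triple
$(\Delta^0_{[a,b]},\Delta^0_{[a,m]},\Delta^0_a)$ and excision give an exact
sequence
\begin{equation}\label{les}
\dots\to R_k[a,m]\to R_k[a,b]\to R_k[m,b]
\xrightarrow{\ j\circ\partial\ }R_{k-1}[a,m]\to\cdots,
\end{equation}
where $\partial\colon R_k[m,b]\to\HH_{k-1}(\Delta^0_m)$ is the boundary map and
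$j$ is induced by inclusion.

Now fix a word of $L$, of height $c$. By Lemma~\ref{l:window}, no pair over its
base has value $\pm c$, and just one pair over each junction has its value in
$[-c,c]$. So the following inclusions are homotopy equivalences:
\begin{align}
\Delta^{\pm c}_q&\subset\Delta^{\pm c}_J
 &&\text{if $J$ is a subarc of the base and $q$ is an end of $J$,}\label{side}\\
\Delta^{-c}_m&\subset\Delta^0_m&&\text{if $m$ is a positive junction,}\label{pos}\\
\Delta^0_m&\subset\Delta^c_m&&\text{if $m$ is a negative junction.}\label{neg}
\end{align}

\begin{cutting}\label{l:cut}
If $a<m<b$ are junctions of one word of $L$, then
\[
R_*[a,b]\cong R_*[a,m]\oplus R_*[m,b].
\]
\end{cutting}

\begin{proof}
It must be shown that $j\circ\partial=0$ in \eqref{les}.

Suppose $m$ is positive. By \eqref{pos}, every class in $\Delta^0_m$ comes from
$\Delta^{-c}_m$. Its image under $j$ therefore comes from
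$\HH_*(\Delta^{-c}_{[a,m]},\Delta^{-c}_a)$, which vanishes by \eqref{side}.
Thus $j=0$.

Suppose $m$ is negative. By \eqref{neg} and \eqref{side}, the inclusion
$\Delta^0_m\subset\Delta^c_{[m,b]}$ is a homotopy equivalence. It factors
through $\Delta^0_{[m,b]}$, so $\HH_*(\Delta^0_m)\to\HH_*(\Delta^0_{[m,b]})$ is
injective. Thus $\partial=0$.
\end{proof}

\section{Degree Calculations}

Away from cusps, a point of $\Lambda_i$ corresponds to a nondegenerate critical
point of $F_i(q,\cdot)$. Let $\mu$ be its Morse index minus the index of $F_i$.
Then $\mu$ is constant on each branch of the front, and $\mu=0$ over $J^*$ by
Corollary~\ref{c:basic}(2). A cusp is a birth or death of two critical points,
modeled on $u^3-tu$ plus a quadratic form, so $\mu$ is larger by $1$ on its
upper branch. Thus $\mu$ is the usual Maslov potential, and it depends only on
the front.

The \emph{degree} of a pair without cusp points, and in particular of a mixed
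crossing, is the value of $\mu$ on $\Lambda_1$ minus its value on $\Lambda_0$.
The Hessian of $\Delta(q,\cdot)$ is the direct sum of those of $F_1(q,\cdot)$
and $-F_0(q,\cdot)$. So a pair of degree $d$ is a nondegenerate critical point
of $\Delta(q,\cdot)$ of index $d+\iota$.

\begin{lemma}\label{l:degree}
For each word $W$ of $L$, the pairs in its box over its junctions and the
crossings of its letters $X$ all have one degree $d(W)$. The outer word has
degree $0$. If $V_\pm(W')$ is a letter of $W$ whose ends have sign
$\varepsilon$, then the ends of $W'$ have sign $\varepsilon$, and
$d(W')=d(W)-\varepsilon$.
\end{lemma}

\begin{proof}
Passing from an end of $V_-(W')$ to an end of $W'$ raises $\mu$ by $1$ on the
lower arc and leaves it unchanged on the upper arc. For $V_+(W')$, it lowers
$\mu$ by $1$ on the upper arc and leaves it unchanged on the lower arc. By
induction from the inside out, $\mu$ has the same value at both ends of each
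arc of each letter. This gives the first claim. The second holds because
$\mu=0$ over $J^*$. For the third, the same component is on top at the ends of
the letter and of $W'$. The difference $\mu(\text{upper})-\mu(\text{lower})$
drops by $1$ in both cases, and the degree is $\varepsilon$ times this
difference.
\end{proof}

\section{Polynomial Calculations}

\begin{proposition}\label{p:word}
If $W$ is a word of $L$ with base $J$, then
\[
\sum_k\dim R_k(J)\,\lambda^k=\frac12\sum_x\lambda^{\deg x},
\]
where $x$ runs over the mixed crossings over $J$.
\end{proposition}

\begin{proof}
Use induction from the inside out. By Lemma~\ref{l:window}, all these crossings
lie in the box of $W$. The empty word is covered by \eqref{empty}. For any
other word, the Cutting Lemma shows that $R_*(J)$ is the direct sum of the
groups of the letters.

In a letter $V_\pm(W')$, there are no mixed crossings to the left or right of
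$W'$. By \eqref{empty} and \eqref{les}, the group of the letter is that of
$W'$, which is known by induction.

Consider a letter $X$ over $[a,b]$, and let $c$ be the height of $W$. If $a$ is
negative and $b$ is positive, then $\partial_q\Delta>0$ at the crossing by
\eqref{pairs}, and $R_*[a,b]=0$ by the Sliding Lemma. If $a$ is positive and
$b$ is negative, then $\partial_q\Delta<0$ at the crossing. In this case
\eqref{pos}, \eqref{side} and the Sliding Lemma give, in turn,
\[
R_*[a,b]\cong\HH_*(\Delta^0_{[a,b]},\Delta^{-c}_a)
\cong\HH_*(\Delta^0_{[a,b]},\Delta^{-c}_{[a,b]})
\cong\HH_*(\Delta^0_b,\Delta^{-c}_b).
\]
Just one pair over $b$ has its value in $[-c,0]$, so the last group is $\Z_2$
in degree $d(W)$.

The two cases alternate along the row, and $W$ is even. So exactly half of its
letters $X$ contribute $\lambda^{d(W)}$.
\end{proof}

\begin{theorem}\label{t:main}
Let $L$ be a word link, and put $P_L(\lambda)=\frac12\sum_x\lambda^{\deg x}$,
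summed over all mixed crossings. For every difference function of $L$, the
following hold.
\begin{enumerate}
\item If the outer word has a positive junction, then $\Gamma^-=P_L$.
\item If it has a negative junction, then $\Gamma^+=\lambda P_L$.
\item If it has no negative junction, then $\Gamma^+=1+\lambda+\lambda P_L$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let the outer word have base $J=[a,b]$, and take its height as the level
$\infty$. Cutting the circle at another junction only permutes the letters
cyclically. So in (1) and (2), it can be assumed that $a$, and hence $b$, has
the stated sign. By Proposition~\ref{p:word}, $R_*(J)$ has Poincar\'e
polynomial $P_L$.

(1) By \eqref{pos} and the Sliding Lemma, $(\Delta^0,\Delta^{-\infty})$ has no
homology over $a$, $b$ or $J^*$. The Mayer--Vietoris sequence, \eqref{side} and
\eqref{pos} give
\[
\HH_*(\Delta^0,\Delta^{-\infty})\cong\HH_*(\Delta^0_J,\Delta^{-\infty}_J)
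\cong\HH_*(\Delta^0_J,\Delta^{-\infty}_a)\cong R_*(J).
\]

(2) Now $(\Delta^\infty,\Delta^0)$ has no homology over $a$, $b$ or $J^*$, and
$\HH_*(\Delta^\infty_J,\Delta^0_a)=0$ by \eqref{neg} and \eqref{side}. The
Mayer--Vietoris sequence and the sequence of the triple
$(\Delta^\infty_J,\Delta^0_J,\Delta^0_a)$ give
\[
\HH_k(\Delta^\infty,\Delta^0)\cong\HH_k(\Delta^\infty_J,\Delta^0_J)
\cong R_{k-1}(J).
\]

(3) By (1), Corollary~\ref{c:basic}(1) and the sequence of the triple
$(\Delta^\infty,\Delta^0,\Delta^{-\infty})$, it suffices to show that
\[
i\colon\HH_*(\Delta^0,\Delta^{-\infty})\to\HH_*(\Delta^\infty,\Delta^{-\infty})
\]
vanishes. The outer word has no letter $X$, so its letters are of the form
$V_\pm(U_l)$, with $d(U_l)=-1$. Let $U_l$ have base $J_l=[a_l,b_l]$ and height
$c_l$. Outside the interiors of the $J_l$, every pair has positive value. So by
Mayer--Vietoris, the domain of $i$ is the direct sum of the groups
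$\HH_*(\Delta^0_{J_l},\Delta^{-\infty}_{J_l})$. On the $l$th summand, $i$
factors through
\[
\HH_*(\Delta^{c_l}_{J_l},\Delta^{-\infty}_{J_l})
\cong\HH_*(\Delta^{c_l}_{a_l},\Delta^{-\infty}_{a_l}).
\]
By Lemma~\ref{l:window}, the only pair over $a_l$ with value at most $c_l$ is
the one in the box of $U_l$. So this group is concentrated in degree $-1$,
where the target of $i$ is zero.
\end{proof}

\begin{theorem}\label{t:rational}
Let $L$ be the closure of the word $W_1$ in \eqref{flyped}, with $\Lambda_1$ on
top at the ends, and put $s_j=(-1)^{1+p_1+\dots+p_j}$. Then
\[
\Gamma^-[L]=P_L=h_1+\sum_{i=2}^nh_i\lambda^{s_1v_1+\dots+s_{i-1}v_{i-1}}.
\]
Moreover, $\Gamma^+[L]$ is $\lambda P_L$ if $h_1\ge1$, and
$1+\lambda+\lambda P_L$ if $h_1=0$.
\end{theorem}

\begin{proof}
Each letter $X$ reverses the sign of the junction, and $r_i\equiv p_i\pmod 2$.
So by Lemma~\ref{l:degree}, the $v_i$ letters nested around $W_{i+1}$ all have
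ends of sign $(-1)^{p_1+\dots+p_i}=-s_i$, and $d(W_{i+1})=d(W_i)+s_iv_i$. The
mixed crossings are the $2h_i$ letters $X$ in each row $W_i$, which gives
$P_L$. The outer word has positive ends, and it has a negative junction exactly
when $h_1\ge1$. Apply Theorem~\ref{t:main}.
\end{proof}

\begin{corollary}
Let $L,L'$ be as in Theorem~\ref{t:rational}, with last entries $2h_1,2h_1'$.
Then $\Gamma^-[L\#L']=\Gamma^-[L]+\Gamma^-[L']$, and
\[
\Gamma^+[L\#L']=\begin{cases}\Gamma^+[L]+\Gamma^+[L'],&h_1,h_1'\ge1,\\
\Gamma^+[L]+\Gamma^+[L']-(1+\lambda),&\text{otherwise.}\end{cases}
\]
\end{corollary}

\begin{proof}
Here $P_{L\#L'}=P_L+P_{L'}$, and the outer word has a negative junction unless
$h_1=h_1'=0$. Apply Theorem~\ref{t:main}.
\end{proof}

\section{Applications}

Let $L$ be as in Theorem~\ref{t:rational}. Its swap is a word link whose outer
word has negative ends, and swapping negates every degree. So
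Theorem~\ref{t:main}(2) gives
\begin{equation}\label{swap}
\Gamma^+[\overline L]=\lambda P_L(\lambda^{-1}).
\end{equation}

\begin{theorem}\label{t:ordered}
The link $L=(2h_n,v_{n-1},\dots,v_1,2h_1)$ is ordered if and only if $n\ge2$ or
$h_1=0$.
\end{theorem}

\begin{proof}
Compare Theorem~\ref{t:rational} with \eqref{swap}. If $h_1=0$, then
$\Gamma^+[L]$ and $\Gamma^+[\overline L]$ differ by $2$ at $\lambda=1$. If
$h_1\ge1$ and $n\ge2$, then, since every $s_j$ is $-1$, $P_L$ contains a
negative power of $\lambda$ and no positive power. Thus
$P_L(\lambda)\ne P_L(\lambda^{-1})$, and again
$\Gamma^+[L]\ne\Gamma^+[\overline L]$. If $n=1$ and $h_1\ge1$, then $L$ is
equivalent to the link formed by the $1$--jets of $\pm\cos(2\pi h_1q)$, and
rotation by $1/(2h_1)$ exchanges these.
\end{proof}

\begin{theorem}\label{t:count}
In each of the cases {\rm(1)--(3)} of Theorem~\ref{i:count}, the flypes of
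\eqref{vector} and their swaps include $2^{n-1}$ nonequivalent minimal links of
one topological type.
\end{theorem}

\begin{proof}
Flypes are topological isotopies. A rational tangle is isotopic, relative to
its ends, to its image under a half turn about the horizontal axis
\cite[Lemma 2]{KL}. A half turn of the solid torus about its core exchanges the
upper and lower ends. Hence swaps also preserve the topological type.

For $s\in\{\pm1\}^{n-1}$, put
$P_s=h_1+\sum_{i\ge2}h_i\lambda^{s_1v_1+\dots+s_{i-1}v_{i-1}}$. If $h_1\ge1$ or
$s_1=-1$, let $L_s$ be the flype of \eqref{vector} with $p_i\in\{0,1\}$ chosen
to give the signs $s$. If $h_1=0$ and $s_1=1$, let $L_s$ be the swap of
$L_{-s}$. By Theorem~\ref{t:rational} and \eqref{swap},
$\Gamma^+[L_s]=\lambda P_s$, except that $1+\lambda$ is added when $h_1=0$ and
$s_1=-1$.

Suppose $L_s$ and $L_{s'}$ are equivalent. If $h_1=0$, setting $\lambda=1$ shows
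that $s_1=s_1'$. So in all cases $P_s=P_{s'}$. In cases (1) and (3), each
coefficient of $P_s-h_1$ determines which indices $i$ contribute to it. This
determines every exponent $s_1v_1+\dots+s_{i-1}v_{i-1}$, and so $s=s'$.

In case (2), if $s_1=s_1'$, then comparing the $h_3$ terms gives $s_2=s_2'$.
Otherwise $h_1\ge1$, and it can be assumed that $s_1=1$ and $s_1'=-1$. Each of
$P_s-h_1$ and $P_{s'}-h_1$ has exactly two terms, so
$h_2\lambda^{v_1}=h_3\lambda^{-v_1+s_2'v_2}$. Then $h_2=h_3$ and $v_2=2v_1$,
contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Cp} M Chaperon, \emph{On generating families}, from: ``The Floer
memorial volume'', Progr. Math. 133, Birkh\"auser (1995) 283--296

\bibitem{Ck} Yu\,V Chekanov, \emph{Critical points of quasi-functions and
generating families of Legendrian manifolds}, Funct. Anal. Appl. 30 (1996)
118--128

\bibitem{CP} Yu\,V Chekanov, P\,E Pushkar, \emph{Combinatorics of fronts of
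Legendrian links and the Arnol'd 4-conjectures}, Russian Math. Surveys 60
(2005) 95--149

\bibitem{Co} J\,H Conway, \emph{An enumeration of knots and links, and some of
their algebraic properties}, from: ``Computational problems in abstract
algebra'', Pergamon (1970) 329--358

\bibitem{FR} D Fuchs, D Rutherford, \emph{Generating families and Legendrian
contact homology in the standard contact space}, J. Topol. 4 (2011) 190--226

\bibitem{JT} J Jordan, L Traynor, \emph{Generating family invariants for
Legendrian links of unknots}, Algebr. Geom. Topol. 6 (2006) 895--933

\bibitem{KL} L\,H Kauffman, S Lambropoulou, \emph{On the classification of
rational tangles}, Adv. in Appl. Math. 33 (2004) 199--237; arXiv:math/0311499

\bibitem{Ng} L Ng, \emph{Computable Legendrian invariants}, Topology 42 (2003)
55--82

\bibitem{NT} L Ng, L Traynor, \emph{Legendrian solid-torus links},
J. Symplectic Geom. 2 (2004) 411--443

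\bibitem{Pa} R\,S Palais, \emph{Morse theory on Hilbert manifolds}, Topology 2
(1963) 299--340

\bibitem{Sc} G\,R Schneider, \emph{On the classification of Legendrian rational
tangles}, arXiv:1411.3090

\bibitem{Sh} V Shende, \emph{Generating families and constructible sheaves},
arXiv:1504.01336

\bibitem{Th} D Th\'eret, \emph{Utilisation des fonctions g\'en\'eratrices en
g\'eom\'etrie symplectique globale}, thesis, Universit\'e Paris 7 (1995)

\bibitem{Tr1} L Traynor, \emph{Legendrian circular helix links}, Math. Proc.
Cambridge Philos. Soc. 122 (1997) 301--314

\bibitem{Tr2} L Traynor, \emph{Generating function polynomials for legendrian
links}, Geom. Topol. 5 (2001) 719--760

\bibitem{Vi} C Viterbo, \emph{Symplectic topology as the geometry of generating
functions}, Math. Ann. 292 (1992) 685--710

\end{thebibliography}

\end{document}
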